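\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,mdframed}
\usepackage[a4paper,margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{defi}{Definition}[section]
\newtheorem{lem}[defi]{Lemma}
\newtheorem{theo}[defi]{Theorem}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{pro}[defi]{Proposition}
\newtheorem{rem}[defi]{Remark}
\DeclareMathOperator{\divop}{div}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[2]{\medskip\noindent$\diamond$ {\sc Step #1}: #2\\}

\title[Fibered gradient flows as mean-field limits]{Fibered gradient flows as mean-field limits:\\ arbitrary networks and integrable forces}
\author{Claude}
\date{Autonomous unpublished manuscript}

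\begin{document}

\begin{abstract}
We prove the mean-field limit for Brownian particles on the torus that interact through a singular pair potential along the edges of an arbitrary undirected graph, dense or sparse, with bounded weighted degrees and small weights. The force only has to be integrable. The potential has to be bounded from below or, more generally, to stay under a collapse threshold set by the densest subgraph. There is no cutoff, no Fourier positivity and no pointwise bound on the force. This includes Coulomb repulsion in every dimension and the planar multi-species Patlak--Keller--Segel system in its whole subcritical range. We establish three facts: 1) the particles remain independent in relative entropy, with an explicit rate, for as long as the mean-field densities stay bounded; 2) every sequence of networks has a subsequence along which the system converges to an equation of fibered gradient flow type; 3) the limit fails for nonnegative potentials in $W^{\gamma,1}$, for every $\gamma<1$.
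\end{abstract}

\maketitle

\section{Introduction}

A large system of identical Brownian particles with pair potential $W$ is described by the McKean--Vlasov equation, which is a gradient flow in the quadratic Wasserstein space. When the particles are not identical, the limit remembers a label $\omega$, with a fixed law $\nu$ on some space $\Omega$, and takes the form
\begin{equation}\label{E-pde}
\partial_t f+\divop_x\big(f\,(b-\nabla W*_x\A f)\big)=\Delta_x f,\qquad \A f(x,\omega):=\int_\Omega f(x,\omega')\,\alpha(\omega,d\omega').
\end{equation}
Here $b=b(x,\omega)$ is an individual drift, for instance a natural frequency, and the kernel $\alpha$ describes the network. {\sc J. Peszek} and {\sc D. Poyato} \cite{PP} developed the geometry behind such equations. If $\alpha(\omega,d\omega')\nu(d\omega)$ is symmetric and $b=0$, then \eqref{E-pde} is formally the gradient flow of
$$\mathcal{E}[f]=\iint f\log f\,dx\,d\nu+\frac12\iint f\;W*_x\A f\,dx\,d\nu$$
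for the fibered distance $W_{2,\nu}^2(\mu_1,\mu_2)=\int W_2^2(\mu_1^\omega,\mu_2^\omega)\,d\nu(\omega)$. Their examples include non-exchangeable systems on graphs and, for the Newtonian potential, a Patlak--Keller--Segel model with infinitely many species \cite[Section 1.2]{PP}.

The microscopic system behind \eqref{E-pde} is
\begin{equation}\label{E-sde}
dX_i=b_i(X_i)\,dt-\sum_{j=1}^N w_{ij}\nabla W(X_i-X_j)\,dt+\sqrt2\,dB_i,\qquad i=1,\ldots,N,
\end{equation}
with weights in the mean-field scaling
\begin{equation}\label{E-weights}
w_{ij}=w_{ji}\geq0,\qquad w_{ii}=0,\qquad \max_i\sum_j w_{ij}\leq\kappa,\qquad \delta:=\max_{i,j}w_{ij}\ll1 .
\end{equation}
The passage from \eqref{E-sde} to \eqref{E-pde} is understood for Lipschitz forces, both on dense graphs \cite{CM} and under \eqref{E-weights} alone \cite{JPS}. In \cite{PP} it is proved for a noiseless model with a convex potential. For singular forces on general networks it has remained open, and {\sc P.-E. Jabin}, {\sc D. Poyato} and {\sc J. Soler} \cite{JPS} name the Lipschitz assumption as the main issue left by their work.

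This paper settles the question for the system \eqref{E-sde}, with the optimal Sobolev regularity of $W$. We have three goals, described below. Section \ref{S-prelim} fixes the framework and proves two entropy estimates. Section \ref{S-main} contains the main estimate. Section \ref{S-limits} passes to the limit and gives examples, and Section \ref{S-fail} contains the counterexample. The regularity of \eqref{E-pde} is recalled in Appendix \ref{A-reg}.

\begin{rem}
Positions belong to $\T^d=\mathbb{R}^d/\mathbb{Z}^d$, $d\geq1$. The diffusion coefficient is $1$; any other positive value reduces to this one by rescaling $t$, $W$ and $b$. We write $H(p|q)=\int p\log(p/q)$, $W_-=\max\{-W,0\}$, and $\|\cdot\|_p$ for the norm of $L^p(\T^d)$.
\end{rem}

\subsection{Main goal 1: propagation of independence for integrable forces}

We first compare the joint law $F_t$ of the particles with the product of the solutions of
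\begin{equation}\label{E-species}
\partial_t f_i+\divop\Big(f_i\Big(b_i-\sum_j w_{ij}\nabla W*f_j\Big)\Big)=\Delta f_i,\qquad i=1,\ldots,N.
\end{equation}
This is \eqref{E-pde} with $N$ fibers. No convergence of the graphs is involved at this stage.

\medskip
\begin{mdframed}
{\bf Theorem A.} Let $W\in W^{1,1}(\T^d)$ be even and bounded from below, and set $Z=1+|W|+|\nabla W|$. Start the particles independently, with regular positive laws $f_i(0)$. As long as the solution of \eqref{E-species} stays bounded,
$$\frac1N H\big(F_t\,\big|\,f_1(t)\otimes\cdots\otimes f_N(t)\big)\leq C\int_{\T^d}\min\{\delta Z^2,Z\}\,dx\ \xrightarrow[\delta\to0]{}\ 0,$$
with $C$ independent of $N$ and of the graph. The lower bound on $W$ can be replaced by exponential integrability of $W_-$ at a level set by the densest subgraph. The precise statement is Theorem \ref{T-A}.
\end{mdframed}
\medskip

On general graphs, the earlier results known to us need Lipschitz or bounded interactions \cite{JPS,LYZ}. Singular kernels with heterogeneous weights are treated in \cite{WZZ,BCJ}. There $w_{ij}$ depends only on $j$, so that all particles feel the same field.

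For identical particles much more is known, through relative entropy \cite{JW}, modulated energy \cite{S}, and their combination in the modulated free energy of {\sc D. Bresch}, {\sc P.-E. Jabin} and {\sc Z. Wang} \cite{BJW1,BJW2}. These last two papers are the closest to ours. They allow the sum of a smooth potential, an attractive one with force $O(|x|^{-1})$, and a repulsive one with nonnegative Fourier transform and pointwise bounds. Other methods cover forces in $L^p$ with $p>d$ \cite{HRZ}, square-integrable forces and the planar Coulomb force \cite{BDJ,DJ}, or singularities of power type \cite{NS}. To our knowledge, Theorem A is new for general $W$ even on the complete graph.

\begin{rem}\label{R-idea}
For identical particles, the derivative of the modulated free energy contains the kernel $(u(x)-u(y))\cdot\nabla W(x-y)$, where $u$ is the mean-field velocity. The commutator estimates of \cite{S,BJW1,BJW2} rely on the vanishing of $u(x)-u(y)$ on the diagonal. On a network this factor becomes $u_i(x)-u_j(y)$, and nothing vanishes.

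We use no cancellation between two particles. We freeze all particles but one, and absorb the error into the dissipation of its conditional law (Proposition \ref{P-comm}). This works unless the particle sits in a small ``trap'' created by the others, and trapped particles are counted by the entropy.

The functional and the splitting of $W$ into two ranges are taken from \cite{BJW2}. Its dissipation was used, for a different purpose, in \cite{RS}. Revealing the particles one at a time goes back to \cite{M} and was used for mean-field limits in \cite{LLN}.
\end{rem}

\subsection{Main goal 2: convergence to fibered gradient flows}

The second goal is to reach \eqref{E-pde} itself, with no structural assumption on the graphs.

\medskip
\begin{mdframed}
{\bf Theorem B.} Under the assumptions of Theorem A, every sequence of networks with $\delta\to0$ has a subsequence along which the empirical measures converge to a solution of \eqref{E-pde} with a symmetric kernel $\alpha$. If the networks converge to a given kernel, the laws of the particles converge in $W_{2,\nu}$ to the corresponding solution. See Theorem \ref{T-B} and Corollary \ref{C-B}.
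\end{mdframed}
\medskip

The first part is the analogue of the main theorem of \cite{JPS} for singular forces. For Coulomb repulsion it holds on every time interval. For Keller--Segel attraction in the plane it holds up to the threshold $8\pi$ on the maximal average degree. This extends the threshold of \cite{BJW2} from the complete graph to all graphs.

\subsection{Main goal 3: optimality of the integrability condition}

One might expect to go further, since identical particles admit all Riesz potentials $|x|^{-s}$ with $s<d$, whether or not the force is integrable \cite{S,BJW1}. Heterogeneous systems do not.

\medskip
\begin{mdframed}
{\bf Theorem C.} For every $d\geq1$ and $\gamma<1$ there is an even nonnegative $W\in W^{\gamma,1}(\T^d)$ for which the mean-field limit fails at every positive time. This happens on the complete graph, with two populations that differ only in their initial laws. See Theorem \ref{T-C}.
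\end{mdframed}
\medskip

\begin{rem}
Our method needs a fixed positive noise and symmetric weights. We do not treat the whole space, and we do not claim that the rates are optimal. The counterexample has a Riesz singularity only when $d=1$. Radial Riesz potentials with $d\geq2$ and $d-1\leq s<d$ are not decided here.
\end{rem}

\section{Preliminaries}\label{S-prelim}

\subsection{Framework and notions of solution}

\begin{defi}[Framework $\mathcal F$]\label{D-F}
The pair $(w,W)$ satisfies framework $\mathcal F$, with constants $\kappa$ and $0<\lambda<\beta$, if:
\begin{enumerate}
\item[$(\mathcal F_1)$] $w_{ij}=w_{ji}\geq0$, $w_{ii}=0$ and $\sum_jw_{ij}\leq\kappa$ for all $i$.
\item[$(\mathcal F_2)$] $W$ is even and belongs to $W^{1,1}(\T^d)$.
\item[$(\mathcal F_3)$] $e^{\beta W_-}\in L^1(\T^d)$, and $\sum_{i,j\in S,\ i<j}w_{ij}\leq\lambda|S|$ for every $S\subseteq\{1,\ldots,N\}$.
\end{enumerate}
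\end{defi}

If $W$ is bounded from below, $(\mathcal F_3)$ holds automatically, with $\lambda=\kappa/2$ and $\beta=\kappa$.

Errors are measured with a convex function that is quadratic near zero and linear at infinity. For $z\in\mathbb{R}^m$ let
\begin{equation}\label{E-Theta}
\Theta(z):=\min_{z'+z''=z}\big(|z'|^2+2|z''|\big)=\begin{cases}|z|^2,&|z|\leq1,\\ 2|z|-1,&|z|>1.\end{cases}
\end{equation}
We use freely that $\Theta(tz)\leq\max\{t,t^2\}\Theta(z)$ for $t\geq0$, that $\Theta(z+z')\leq2\Theta(z)+2\Theta(z')$, and that $\min\{|z|,|z|^2\}\leq\Theta(z)\leq2\min\{|z|,|z|^2\}$. From now on,
\begin{equation}\label{E-RN}
Z:=e^{\beta W_-}+|W|+|\nabla W|,\qquad \cR_N:=\frac1N\sum_{i,j}\int\Theta(w_{ij}Z)\,dx\leq2\kappa\int\min\{\delta Z^2,Z\}\,dx .
\end{equation}
Since $Z\in L^1$, dominated convergence gives $\cR_N\to0$ as $\delta\to0$.

\begin{defi}[Laws of the particle system]\label{D-laws}
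Let $\chi_\eps$ be a standard even mollifier, and write $h^\eps:=h*\chi_\eps$ and $h^0:=h$. For $\eps>0$, $F^\eps_t$ denotes the law at time $t$ of the solution of \eqref{E-sde} with $W^\eps$ in place of $W$. We denote by $F^0_t$ any narrow limit point of $F^\eps_t$ as $\eps\to0$, with $N$ fixed.
\end{defi}

Limit points exist by compactness, and our results hold for all of them. Suppose that $W$ is smooth outside a closed set which the differences $X_i-X_j$ with $w_{ij}>0$ almost surely never reach. Then $W^\eps\to W$ in $C^2_{\rm loc}$ off that set, so $F^0_t$ is the law of the unique strong solution of \eqref{E-sde}.

\begin{defi}[Regular solutions]\label{D-reg}
Let $\Lambda\geq1$. Probability densities $f_i(t,x)$ on $[0,T]\times\T^d$, of class $C^1$ in $t$ and $C^2$ in $x$, form a $\Lambda$-regular solution of \eqref{E-species} with defect $(e_i)$ if
\begin{equation}\label{E-u}
\partial_tf_i+\divop(f_iu_i)=0,\qquad u_i=b_i-\sum_jw_{ij}\nabla W*f_j-\nabla\log f_i+e_i,
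\end{equation}
where $u_i$ is $C^1$ in $x$, and $f_i$, $1/f_i$, $|u_i|$, $|e_i|$, $|\partial_t\log f_i|$ are all bounded by $\Lambda$.
\end{defi}

By Lemma \ref{L-reg}, a bounded solution of \eqref{E-species} with positive $C^2$ data is $\Lambda$-regular with zero defect, and $\Lambda$ does not depend on $N$.

\subsection{Entropy and fluctuation fields}

In this section $f_1,\ldots,f_N$ are positive probability densities bounded by $\Lambda$, and $\bar F=f_1\otimes\cdots\otimes f_N$. We fix a positive continuous probability density $F$ on $\T^{dN}$, write $\E$ for the expectation under $F$, and set $H:=H(F|\bar F)$. If $p_j$ is the conditional density of $x_j$ given $x_1,\ldots,x_{j-1}$, the chain rule reads
\begin{equation}\label{E-chain}
H=\sum_j\E\,H(p_j|f_j).
\end{equation}
The same holds for any other ordering of the particles.

Let $p$ and $f\leq\Lambda$ be probability densities. Young's inequality $hr\leq r\log r-r+e^h$ gives
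\begin{equation}\label{E-young}
\int hp\leq H(p|f)+\int(e^h-1)f,\qquad\text{and so}\qquad\int\varphi p\leq H(p|f)+2\Lambda\int\varphi\quad\text{if }0\leq\varphi\leq1.
\end{equation}
Moreover $\Theta(r-1)\leq8(r\log r-r+1)$ for $r\geq0$, whence
\begin{equation}\label{E-ThetaH}
\int\Theta(p-f)\leq8\Lambda\,H(p|f).
\end{equation}

Given a matrix $c$ and a bounded kernel $k:\T^d\to\mathbb{R}^m$, the \emph{fluctuation field} felt by particle $i$ is the random function
$$\Phi_i[c,k](x):=\sum_jc_{ij}\big(k(x-x_j)-k*f_j(x)\big).$$

\begin{lem}[Fluctuation fields]\label{L-field}
Let $c$ have nonnegative entries, zero diagonal, and row and column sums at most $\ell$. Write $\Phi_i=\Phi_i[c,k]$ and $Q:=\sum_{i,j}\int\Theta(c_{ij}k)$. There is $C=C(\ell,\Lambda)$ such that:
\begin{enumerate}[label=(\roman*)]
\item $\displaystyle\sum_i\E\int\Theta(\Phi_i)\,dx\leq C\big(\|k\|_1+\|k\|_1^2\big)H+CQ$.
\item If $\cM$ is the convolution with any probability measure, possibly $\delta_0$, then
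$$\sum_i\E\min\big\{1,(\cM|\Phi_i|)(x_i)^2\big\}\leq C\big(1+\|k\|_1^2\big)H+CQ.$$
\end{enumerate}
\end{lem}

\begin{proof}
Write $\Phi_i=M_i+P_i$, where
$$M_i(x)=\sum_jc_{ij}\big(k(x-x_j)-k*p_j(x)\big),\qquad P_i=\sum_jc_{ij}\,k*(p_j-f_j).$$

\step{1}{The martingale part.}
For fixed $x$, the terms of $M_i(x)$ are martingale differences. Split $c_{ij}k=k'_{ij}+k''_{ij}$ pointwise, so as to attain the minimum in \eqref{E-Theta}. Using orthogonality for the first pieces and the triangle inequality for the second, we get
$$\E\,\Theta(M_i(x))\leq\sum_j\E\big(|k'_{ij}(x-x_j)|^2+4|k''_{ij}(x-x_j)|\big).$$
Integration in $x$ removes the dependence on $x_j$. Hence $\sum_i\E\int\Theta(M_i)\leq2Q$.

\step{2}{The predictable part.}
Let $m=\ell\|k\|_1$, which we may assume positive. The weights $c_{ij}|k(y)|\,dy/m$ have total mass at most one, so Jensen's inequality gives
$$\Theta(P_i(x))\leq\frac1m\sum_jc_{ij}\int|k(y)|\,\Theta\big(m(p_j-f_j)(x-y)\big)\,dy.$$
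Integrate in $x$ and sum over $i$, using the bound on the column sums. By \eqref{E-ThetaH} and \eqref{E-chain}, $\sum_i\E\int\Theta(P_i)\leq8\Lambda\max\{m,m^2\}H$. This proves (i).

\step{3}{Evaluation at the particle.}
Split $\Phi_i=\Phi_i^<+\Phi_i^>$ according to whether $j<i$ or $j>i$. It suffices to prove (ii) for each part. The function $\varphi_i=\min\{1,(\cM|\Phi_i^<|)^2\}$ is determined by $x_1,\ldots,x_{i-1}$. By Jensen's inequality, $\int\varphi_i\leq\int\Theta(\Phi_i^<)$. Therefore \eqref{E-young} yields
$$\E\,\varphi_i(x_i)=\E\int\varphi_ip_i\leq\E\,H(p_i|f_i)+2\Lambda\,\E\int\Theta(\Phi_i^<).$$
We sum over $i$ and apply \eqref{E-chain}, and then (i) with the matrix $c_{ij}\one_{j<i}$. For $\Phi_i^>$ we reverse the order of the particles.
\end{proof}

\section{The modulated free energy on a network}\label{S-main}

\subsection{A commutator estimate for one particle}

The next inequality is the core of the paper. We will apply it with $p$ the law of one particle given all the others, and $g$ the fluctuation of the force that they exert. For $\rho>0$, let
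$$\cM_\rho h(x):=\frac1{|B_\rho|}\int_{B_\rho}\int_0^1h(x+sz)\,ds\,dz,$$
which is the convolution with a probability measure.

\begin{pro}[One-particle commutator estimate]\label{P-comm}
Let $\Lambda\geq1$ and $\rho=1/(12\Lambda^2)$. Let $f$ be a $C^1$ probability density and $u$ a $C^1$ vector field such that
$$\Lambda^{-1}\leq f\leq\Lambda,\qquad|u|\leq\Lambda,\qquad|\divop(uf)|\leq\Lambda f.$$
There is $C=C(d,\Lambda)$ such that, for every positive $C^1$ probability density $p$ and every continuous vector field $g$,
\begin{equation}\label{E-comm}
\int u\cdot g\,(p-f)\leq\frac12\int\Big|\nabla\log\frac pf+g\Big|^2p+C\int\Theta(g)+C\int_{\{\cM_\rho|g|>1\}}p.
\end{equation}
\end{pro}

\begin{proof}
Set $r=p/f$, $\cD=\nabla\log r+g$ and $D=\int|\cD|^2p$. Let
$$M:=\frac{24\Lambda}{|B_\rho|},\qquad v:=\min\{r,M\},\qquad m:=\int(r-M)_+f\leq1,$$
so that $p-f=(r-M)_+f+(v-1)f$.

\step{1}{Large values of $r$.}
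The function $B(r)=\int_0^r(1-M/s)_+\,ds$ satisfies $0\leq B(r)\leq(r-M)_+$ and $\nabla B(r)=(r-M)_+\nabla\log r$. We write $g=\cD-\nabla\log r$ and integrate by parts:
\begin{equation}\label{E-step1}
\int u\cdot g\,(r-M)_+f=\int u\cdot\cD\,(r-M)_+f+\int\divop(uf)B(r)\leq\frac18D+3\Lambda^2m.
\end{equation}
Here we used $\Lambda|\cD|\leq\frac18|\cD|^2+2\Lambda^2$.

\step{2}{Large values occur only in traps.}
Fix $x$ with $\cM_\rho|g|(x)\leq1$. For $z\in B_\rho$, the function $y(s)=\sqrt{r(x+sz)}$ solves $y'=\frac12y\,(\cD-g)\cdot z$. Gr\"onwall's lemma gives
$$\sqrt{r(x)}\leq\exp\Big(\frac\rho2\int_0^1|g(x+sz)|\,ds\Big)\Big(\sqrt{r(x+z)}+\frac\rho2\int_0^1(\sqrt r\,|\cD|)(x+sz)\,ds\Big).$$
By Markov's inequality, $\int_0^1|g(x+sz)|\,ds\leq2$ for at least one half of the ball $B_\rho$. For these $z$,
$$r(x)\leq6\,r(x+z)+2\rho^2\int_0^1(r|\cD|^2)(x+sz)\,ds.$$
Since $\int r\,dx\leq\Lambda$, the set $\{r>M/6\}$ has measure at most $|B_\rho|/4$. Hence the last inequality and the bound $6\,r(x+z)\leq M$ hold together on at least one quarter of $B_\rho$. Averaging over this part of the ball, we obtain
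$$(r(x)-M)_+\leq8\rho^2\,\cM_\rho(r|\cD|^2)(x).$$
We multiply by $f$ and integrate over all such $x$. On the remaining set we use $(r-M)_+f\leq p$. This gives
\begin{equation}\label{E-step2}
m\leq8\rho^2\Lambda^2D+\int_{\{\cM_\rho|g|>1\}}p.
\end{equation}

\step{3}{Bounded values of $r$.}
The function $v$ is Lipschitz, and $|\nabla v|\leq\sqrt{Mr}\,|\cD|+M|g|$ almost everywhere. Therefore
$$\int\Theta(\nabla v)\leq2M\Lambda D+2M^2\int\Theta(g).$$
Join two points of $\T^d$ by a segment of length at most $\sqrt d$. Since $0\leq v\leq M$, Jensen's inequality along the segment gives
$$\iint|v(x)-v(y)|^2\,dx\,dy\leq M\iint\Theta\big(v(x)-v(y)\big)\,dx\,dy\leq Md\int\Theta(\nabla v).$$
As $\int vf=1-m$, it follows that, for some $C_1=C_1(d,\Lambda)\geq1$,
$$\int(v-1)^2f=\frac12\iint|v(x)-v(y)|^2f(x)f(y)\,dx\,dy+m^2\leq C_1\Big(D+\int\Theta(g)\Big)+m.$$
We also have $\Lambda|g||v-1|\leq(8C_1)^{-1}(v-1)^2+C\Theta(g)$. This is Young's inequality where $|g|\leq1$, and follows from $|v-1|\leq M$ elsewhere. Thus
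\begin{equation}\label{E-step3}
\int u\cdot g\,(v-1)f\leq\frac18D+m+C\int\Theta(g).
\end{equation}
Add \eqref{E-step1} and \eqref{E-step3}, and insert \eqref{E-step2}. The coefficient of $D$ is at most $\frac14+32\rho^2\Lambda^4\leq\frac12$.
\end{proof}

\subsection{Coercivity up to the density threshold}

We return to the notation of Lemma \ref{L-field}. For a bounded even function $U$, the modulated energy is
$$\cK_U:=\frac12\sum_{i,j}w_{ij}U_{ij},\qquad U_{ij}:=\iint U(x-y)\,d(\delta_{x_i}-f_i)(x)\,d(\delta_{x_j}-f_j)(y)=U_{ji}.$$

\begin{pro}[Coercivity]\label{P-coer}
Let $w$ satisfy the conditions on the weights in Definition \ref{D-F}, and let $\theta>\lambda/\beta$. There are $\eta,\delta_0,C>0$, depending only on $\theta,\kappa,\lambda,\beta,\Lambda$, with the following property. If $\delta\leq\delta_0$, and $k$ is a bounded function such that
\begin{equation}\label{E-small}
e^{\beta U_-}-1\leq k,\qquad\|U\|_1+\|k\|_1\leq\eta,
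\end{equation}
then
$$-\E\,\cK_U\leq\theta H+CQ,\qquad Q:=\sum_{i,j}\int\big(\Theta(w_{ij}U)+\Theta(w_{ij}k)\big).$$
\end{pro}

\begin{proof}
We assume $\eta\leq1$ and choose it at the end.

\step{1}{Triangular weights.}
Let $0\leq c_{ij}\leq C_0w_{ij}$, with $\sum_jc_{ij}\leq\ell$ for all $i$. Suppose that, for some ordering of the particles, $c_{ij}=0$ unless $j$ precedes $i$. We claim that
\begin{equation}\label{E-tri}
-\E\sum_{i,j}c_{ij}U_{ij}\leq\Big(\frac\ell\beta+C\eta\Big)H+CQ,\qquad C=C(C_0,\ell,\kappa,\beta,\Lambda).
\end{equation}
Use this ordering in \eqref{E-chain}. Put $h_i=-\frac\beta\ell\Phi_i[c,U]$ and $G_i=\Phi_i[c,k]$. Both functions are determined by the particles that precede $i$. By \eqref{E-young},
\begin{equation}\label{E-tri2}
-\E\sum_jc_{ij}U_{ij}=\frac\ell\beta\,\E\int h_i(p_i-f_i)\leq\frac\ell\beta\,\E\Big(H(p_i|f_i)+\int(e^{h_i}-1-h_i)f_i\Big).
\end{equation}
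We have $h_i(x)\leq\sum_j\frac{c_{ij}}\ell\beta U_-(x-x_j)+\beta\Lambda$. Jensen's inequality and \eqref{E-small} then give
$$e^{h_i(x)}\leq e^{\beta\Lambda}\Big(1+\sum_j\frac{c_{ij}}\ell k(x-x_j)\Big)\leq C\big(1+|G_i(x)|\big)\leq C\big(2+\Theta(G_i(x))\big).$$
Where $h_i>1$ we use this bound together with $1\leq\Theta(h_i)$. Where $h_i\leq1$ we use $e^{h_i}-1-h_i\leq\Theta(h_i)$. In both cases
$$e^{h_i}-1-h_i\leq C\,\Theta(\Phi_i[c,U])+C\,\Theta(G_i).$$
Summing \eqref{E-tri2} over $i$ and applying Lemma \ref{L-field}(i) to the kernels $U$ and $k$ proves \eqref{E-tri}.

\step{2}{Orientation of the edges.}
There are $a_{ij}\geq0$ with $a_{ij}+a_{ji}=w_{ij}$ and $\sum_ja_{ij}\leq\lambda$ for all $i$. This is a fractional version of Hakimi's theorem \cite{Hak}, and we recall the argument. Among all splittings $w_{ij}=a_{ij}+a_{ji}$, take one that minimizes $\sum_iL_i^2$, where $L_i=\sum_ja_{ij}$. Let $S$ be the set where $L_i$ is maximal. If $i\in S$ and $j\notin S$, then $a_{ij}=0$, since otherwise moving a little weight from $a_{ij}$ to $a_{ji}$ would decrease the sum. Hence $|S|\max_iL_i=\sum_{i,j\in S,\,i<j}w_{ij}\leq\lambda|S|$.

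In particular, $\cK_U=\sum_{i,j}a_{ij}U_{ij}$.

\step{3}{Random ordering.}
Let $\ell':=(\beta\theta-\lambda)/3$ and $\ell:=\lambda+\ell'$. Fix $\tau\in(0,1)$ with $\lambda/(1-\tau)<\ell$, and set $C_0=1/(\tau(1-\tau))$. Let $t_1,\ldots,t_N$ be auxiliary independent uniform variables on $[0,1]$, with expectation $\mathbf E$, and define
$$\tilde c_{ij}:=\frac{a_{ij}}{(1-\tau)t_i}\,\one_{t_j<t_i}\,\one_{t_i>\tau}.$$
Then $\tilde c_{ij}\leq C_0a_{ij}$ and $\mathbf E\,\tilde c_{ij}=a_{ij}$. Given $t_i$, the sum $\sum_j\tilde c_{ij}$ has mean at most $\lambda/(1-\tau)$ and variance at most $C_0^2\lambda\delta$. By Chebyshev's inequality it exceeds $\ell$ with probability at most $C\delta$.

Let $c$ be the matrix $\tilde c$ with the rows of sum larger than $\ell$ replaced by zero. The remainder $r_{ij}:=a_{ij}-\mathbf E\,c_{ij}$ satisfies $0\leq r_{ij}\leq C\delta a_{ij}$, and
$$\cK_U=\mathbf E\sum_{i,j}c_{ij}U_{ij}+\sum_{j<i}(r_{ij}+r_{ji})U_{ij}.$$
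Step 1 applies to $c$, with the particles ordered by the $t_i$. If $\delta_0$ is small, it also applies to the second sum, with the natural order and with $\ell'$ in place of $\ell$. Therefore
$$-\E\,\cK_U\leq\Big(\frac{\lambda+2\ell'}\beta+C\eta\Big)H+CQ.$$
Since $(\lambda+2\ell')/\beta<\theta$, it remains to take $\eta$ small.
\end{proof}

\subsection{Propagation of independence}

\begin{theo}[Theorem A]\label{T-A}
Let $(w,W)$ satisfy framework $\mathcal F$, and let $b_i\in C^2(\T^d)$. Let $(f_i)$ be a $\Lambda$-regular solution of \eqref{E-species} on $[0,T]$ with defect $(e_i)$. Set $\bar F_t=f_1(t)\otimes\cdots\otimes f_N(t)$, and let the particles have the initial law $\bar F_0$. There are $\delta_0,C>0$, depending only on $d,\kappa,\lambda,\beta,W,\Lambda,T$, such that if $\delta\leq\delta_0$, then
\begin{equation}\label{E-main}
\frac1NH(F^\eps_t|\bar F_t)\leq C\Big(\cR_N+\|\nabla W^\eps-\nabla W\|_1^2+\frac1N\sum_i\int_0^T\|e_i\|_2^2\,ds\Big)
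\end{equation}
for all $t\in[0,T]$ and $\eps\in[0,1]$.
\end{theo}

\begin{proof}
Relative entropy is narrowly lower semicontinuous and $\nabla W^\eps\to\nabla W$ in $L^1$, so we may assume $\eps>0$. Then $F=F^\eps$ is a positive classical solution of the Fokker--Planck equation for $t>0$, continuous up to $t=0$. No constant below depends on $\eps$. We write $H(t)=H(F_t|\bar F_t)$.

\step{1}{Splitting of the potential.}
Fix $\theta\in(\lambda/\beta,1)$, and take $\eta$ and $\delta_0$ from Proposition \ref{P-coer}. There is a smooth even $V$ such that $U:=W-V$ and $k:=e^{\beta U_-}-1$ satisfy $\|U\|_1+\|k\|_1\leq\eta$. Indeed, let $V$ be a mollification of $\max\{-n,\min\{W,n\}\}$. Let the mollification parameter tend to zero, then let $n\to\infty$, and use dominated convergence in both limits.

By Jensen's inequality, $(U^\eps,k^\eps)$ satisfies \eqref{E-small}. Moreover $|U|+|\nabla U|+|\nabla V|+k\leq CZ$. So, again by Jensen's inequality,
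\begin{equation}\label{E-Q}
\sum_{i,j}\int\Theta(w_{ij}K^\eps)\leq CN\cR_N\qquad\text{for }K\in\{U,\nabla U,\nabla V,k\}.
\end{equation}
Define $\mathcal E_N(t):=H(t)+\E\,\cK_{U^\eps}$. By independence, $\mathcal E_N(0)=0$. By Proposition \ref{P-coer},
\begin{equation}\label{E-coer}
(1-\theta)H(t)\leq\mathcal E_N(t)+CN\cR_N.
\end{equation}

\step{2}{Evolution of $\mathcal E_N$.}
Set $g_i=\Phi_i[w,\nabla U^\eps]$ and $R_i=\Phi_i[w,\nabla V^\eps]$. Since $w_{ii}=0$, these fields do not involve $x_i$. Since $w$ is symmetric and $U$ is even, \eqref{E-u} gives
\begin{equation}\label{E-dK}
\nabla_{x_i}\cK_{U^\eps}=g_i(x_i),\qquad\partial_t\cK_{U^\eps}=-\sum_i\int\Phi_i[w,U^\eps]\,\partial_tf_i=-\sum_i\int u_i\cdot g_i\,f_i.
\end{equation}
Let
$$\cD_i:=\nabla_{x_i}\log\frac F{\bar F}+g_i(x_i),\qquad\tilde e_i:=e_i+\sum_jw_{ij}(\nabla W^\eps-\nabla W)*f_j.$$
By \eqref{E-u}, the Fokker--Planck equation can be written as
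$$\partial_tF+\sum_i\divop_{x_i}\Big(F\big(u_i(x_i)-\cD_i-R_i(x_i)-\tilde e_i(x_i)\big)\Big)=0.$$
Consequently,
$$\frac{d\mathcal E_N}{dt}=\sum_i\E\big[(u_i-\cD_i-R_i-\tilde e_i)\cdot\cD_i\big]-\sum_i\E\,\partial_t\log f_i(x_i)+\E\,\partial_t\cK_{U^\eps}.$$
An integration by parts gives
$$\E\Big[u_i(x_i)\cdot\nabla_{x_i}\log\frac F{\bar F}\Big]=-\E\,\frac{\divop(u_if_i)}{f_i}(x_i)=\E\,\partial_t\log f_i(x_i),$$
which cancels the second sum. Let $\pi_i$ be the conditional density of $x_i$ given \emph{all} the other particles. Using \eqref{E-dK} and Young's inequality, we arrive at
\begin{equation}\label{E-dE}
\frac{d\mathcal E_N}{dt}\leq\sum_i\E\Big[\int u_i\cdot g_i\,(\pi_i-f_i)-\frac12|\cD_i|^2\Big]+\sum_i\E\big[|R_i(x_i)|^2+|\tilde e_i(x_i)|^2\big].
\end{equation}

\step{3}{The singular term.}
As a function of $x_i$, $\cD_i$ equals $\nabla\log(\pi_i/f_i)+g_i$. We apply Proposition \ref{P-comm} with $p=\pi_i$ and the other particles frozen, and then take expectations. The first sum in \eqref{E-dE} is at most
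$$C\sum_i\E\int\Theta(g_i)+C\sum_i\mathbb P\big((\cM_\rho|g_i|)(x_i)>1\big).$$
Since $\|\nabla U^\eps\|_1\leq\|\nabla U\|_1$, Lemma \ref{L-field} and \eqref{E-Q} bound this by $C(H+N\cR_N)$.

\step{4}{The bounded terms and conclusion.}
We have $|R_i|\leq2\kappa\|\nabla V\|_\infty$, so $|R_i|^2\leq C\min\{1,|R_i|^2\}$. Lemma \ref{L-field}(ii), with $\cM$ the identity, yields $\sum_i\E|R_i(x_i)|^2\leq C(H+N\cR_N)$.

The fields $\tilde e_i$ are deterministic and uniformly bounded. So \eqref{E-young} and \eqref{E-chain} give
$$\sum_i\E|\tilde e_i(x_i)|^2\leq CH+C\sum_i\|\tilde e_i\|_2^2\leq CH+C\sum_i\|e_i\|_2^2+CN\|\nabla W^\eps-\nabla W\|_1^2.$$
Integrate \eqref{E-dE} in time and insert the result in \eqref{E-coer}. Gr\"onwall's lemma gives \eqref{E-main}.
\end{proof}

\begin{rem}[Signed weights]
The proof applies to a finite sum of interactions $\sum_lw^l_{ij}W^l$, provided that each pair $(w^l,W^l)$ satisfies $\mathcal F$ and $\sum_l\lambda_l/\beta_l<1$. One uses Lemma \ref{L-field} and Proposition \ref{P-coer} for each term, and Proposition \ref{P-comm} for the sum of the fields. Signed weights correspond to the two pairs $(w_+,W)$ and $(w_-,-W)$.
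\end{rem}

\section{Convergence to fibered gradient flows}\label{S-limits}

Throughout this section, $(w^N,W)$ satisfies $\mathcal F$ with constants independent of $N$, and $\delta_N=\max_{i,j}w^N_{ij}\to0$. The particles have the laws $F^{\eps_N}_t$, where $\eps_N\to0$ is arbitrary and $\eps_N=0$ is allowed. Solutions of \eqref{E-pde} are understood in the mild sense \eqref{E-mild}.

We use the following standard consequence of Hoeffding's inequality and of the bound $F(E)\log(1/\bar F(E))\leq H(F|\bar F)+\log2$. If $H(F|\bar F)=o(N)$ and the functions $\phi^N_i$ are uniformly bounded, then
\begin{equation}\label{E-lln}
\frac1N\sum_i\Big(\phi^N_i(x_i)-\int\phi^N_if_i\Big)\longrightarrow0\qquad\text{in probability under }F.
\end{equation}

\subsection{Arbitrary sequences of networks}

\begin{theo}[Theorem B: compactness]\label{T-B}
Assume that $b^N_i$ and the probability densities $f^N_i(0)$ are bounded in $C^2$, and that $f^N_i(0)$ is bounded away from zero, uniformly in $i$ and $N$. Let the particles start independently with these laws. Assume that the solutions of \eqref{E-species} are uniformly bounded on $[0,T]$. This always holds for small $T$, and it holds for all $T$ if $\Delta W$ is bounded from above.

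Then there are a compact metric space $\Omega$, labels $\omega^N_i\in\Omega$, a measure $\nu\in\mathcal P(\Omega)$, a nonnegative kernel $\alpha$, a continuous drift $b$, and a continuous solution $f$ of \eqref{E-pde} on $[0,T]$ with the following properties. The measure $\alpha(\omega,d\omega')\nu(d\omega)$ is symmetric and $\alpha(\omega,\Omega)\leq\kappa$. Along a subsequence, for every $t\in[0,T]$,
$$\frac1N\sum_i\delta_{(X_i(t),\omega^N_i)}\longrightarrow f(t,x,\omega)\,dx\,\nu(d\omega)\qquad\text{narrowly, in probability.}$$
\end{theo}

\begin{proof}
The two cases of uniform boundedness are in Lemma \ref{L-reg}. The construction below is an abstract form of the tree observables of \cite{JPS}.

\step{1}{The space of labels.}
Let $\mathcal V=\{(N,i):1\leq i\leq N\}$, and define $\A\varphi(N,i)=\sum_jw^N_{ij}\varphi(N,j)$ on $\ell^\infty(\mathcal V)$. Consider the functions $(N,i)\mapsto f^N_i(0,x)$ and the components of $(N,i)\mapsto b^N_i(x)$, for rational $x$. Let $\mathcal B$ be the smallest closed unital subalgebra that contains them and is invariant under $\A$. It is separable.

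Pick a dense sequence $(\varphi_n)$ in $\mathcal B$ and set $\omega^N_i=(\varphi_n(N,i))_n\in\mathbb{R}^{\mathbb N}$. Let $\Omega$ be the closure of these points, which is compact. By the Stone--Weierstrass theorem, evaluation at the points $\omega^N_i$ identifies $C(\Omega)$ with $\mathcal B$. Thus $\A$ is a positive operator on $C(\Omega)$ of norm at most $\kappa$, and Riesz's theorem represents it by a kernel $\alpha$. The data are uniformly Lipschitz in $x$, so they define continuous functions $f_0$ and $b$ on $\T^d\times\Omega$.

\step{2}{The solution.}
The contraction argument in Lemma \ref{L-reg}(i) gives a local solution $f$ of \eqref{E-pde} that is continuous in $(t,x,\omega)$. Its lifespan depends on $f_0$ only through the supremum norm. For each $N$, the functions $f(\cdot,\cdot,\omega^N_i)$ solve \eqref{E-species}, so they equal $f^N_i$. These labels are dense in $\Omega$. Hence $f$ inherits the uniform bound and extends to $[0,T]$.

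\step{3}{The limit.}
Choose a subsequence along which $\nu_N=\frac1N\sum_i\delta_{\omega^N_i}$ converges to some $\nu$. For $\varphi,\psi\in C(\Omega)$, the identity $\int\psi\A\varphi\,d\nu_N=\int\varphi\A\psi\,d\nu_N$ passes to the limit and gives the symmetry.

By Lemma \ref{L-reg}(ii) and Theorem \ref{T-A}, \eqref{E-lln} applies to $\phi^N_i=\phi(\cdot,\omega^N_i)$ for every $\phi\in C(\T^d\times\Omega)$. Finally,
$$\frac1N\sum_i\int\phi^N_if^N_i\,dx=\iint\phi f\,dx\,d\nu_N\longrightarrow\iint\phi f\,dx\,d\nu.\qedhere$$
\end{proof}

\subsection{Networks with a prescribed limit}

Now let $\Omega=[0,1)$, let $\nu$ be the Lebesgue measure, and set $I_i=[\frac{i-1}N,\frac iN)$. For $\omega\in I_i$, define
$$P_N\varphi(\omega)=N\int_{I_i}\varphi\,d\nu,\qquad\A_N\varphi(\omega)=\sum_jw^N_{ij}\,N\int_{I_j}\varphi\,d\nu.$$

\begin{cor}[Theorem B: identification of the limit]\label{C-B}
Let $\alpha,b,f_0$ be as in Lemma \ref{L-reg}, and let $f$ be a bounded solution of \eqref{E-pde} on $[0,T]$. Assume that $\A_N\varphi\to\A\varphi$ in $L^2(\nu)$ for every bounded Borel $\varphi$. Let $b_i$ and $f_i$ be the values of $P_Nb$ and $P_Nf$ on $I_i$, and start the particles from $\bar F_0=\bigotimes_if_i(0)$. Let $\mu^N_t$ be the measure whose fiber over $\omega\in I_i$ is the law of $X_i(t)$. Then
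$$\sup_{t\leq T}\Big(\frac1NH(F^{\eps_N}_t|\bar F_t)+W_{2,\nu}\big(\mu^N_t,\ f(t)\,dx\otimes\nu\big)\Big)\longrightarrow0.$$
\end{cor}

\begin{proof}
Let $v=b-\nabla W*\A f$, and average \eqref{E-pde} over $I_i$. By Lemma \ref{L-reg}(ii), $(f_i)$ is a $\Lambda$-regular solution, with $\Lambda$ independent of $N$. Its defect $e_i$ is the value on $I_i$ of
$$e^N=\frac{P_N(fv)}{P_Nf}-P_Nb+\nabla W*\A_Nf.$$
By dominated convergence, $e^N\to v-b+\nabla W*\A f=0$ in $L^2([0,T]\times\T^d\times\Omega)$. Theorem \ref{T-A} gives the convergence of the entropy.

The entropies of the one-particle marginals relative to the $f_i$ add up to at most $H(F^{\eps_N}_t|\bar F_t)$. By Pinsker's inequality, the density of $\mu^N_t$ is therefore within $o(1)$ of $P_Nf(t)$ in $L^1(\T^d\times\Omega)$. Moreover $P_Nf(t)\to f(t)$ in $L^1$, uniformly in $t$ because $\partial_tf$ is bounded. We conclude by using $W_2^2(p,q)\leq d\,\|p-q\|_1$ on each fiber.
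\end{proof}

The hypothesis on $\A_N$ follows from convergence in cut norm. It also covers sparse families without a graphon limit. For instance, rings with $D$ nearest neighbors, weights $1/D$ and $1\ll D\ll N$ converge to $\A=\mathrm{Id}$.

\subsection{Examples}
$\,$

\noindent $(i)$ {\bf Coulomb and Riesz repulsion.} Let $W$ be the periodic Riesz potential, with singularity $|x|^{-s}$ for $0<s<d-1$, or $-\log|x|$ for $s=0$ and $d\geq2$. Framework $\mathcal F$ holds on every network satisfying \eqref{E-weights}. With $q=d/(s+1)$, \eqref{E-RN} gives
$$\cR_N\leq C\delta^{q-1}\ \text{ if }q<2,\qquad\cR_N\leq C\delta\log(1/\delta)\ \text{ if }q=2,\qquad\cR_N\leq C\delta\ \text{ if }q>2.$$
For the Coulomb potential and $d\geq3$, the rate is $\delta^{1/(d-1)}$.

If $s\leq d-2$, then $\Delta W$ is bounded from above, so the results hold for every $T$. In this range the energy $E=\sum_{i<j}w_{ij}W(x_i-x_j)$ satisfies $\Delta E-|\nabla E|^2+\sum_ib_i\cdot\nabla_{x_i}E\leq C_N$ away from collisions. Hence neighbors never collide, and $F^0_t$ is the law of the strong solution.

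\medskip
\noindent $(ii)$ {\bf The Patlak--Keller--Segel model on a network.} Let $d=2$, and let $W=\frac1{2\pi}\log|x|$ up to a smooth correction. Then $e^{\beta W_-}$ is integrable exactly when $\beta<4\pi$. So $(\mathcal F_3)$ says that the maximal average degree is uniformly subcritical:
$$\max_S\frac1{|S|}\sum_{i,j\in S}w_{ij}\leq2\lambda<8\pi.$$
The rate is $\cR_N\leq C\delta^a$ for any $a<\min\{1,4\pi/\lambda-1\}$, with a suitable choice of $\beta$.

The constant $8\pi$ is the threshold for the existence of a Gibbs measure. Indeed, suppose that $\sum_{i,j\in S}w_{ij}\geq8\pi|S|$ for some nonempty $S$. The configurations in which $S$ has diameter at most $r$ contribute at least $c\,r^{2(|S|-1)}r^{-2|S|}$ to $\int e^{-E}$, so this integral is infinite.

For finitely many species with proportions $m_k$ and weights $\alpha_{kl}/N\geq0$, $(\mathcal F_3)$ holds for large $N$ as soon as
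$$\sum_{k,l\in J}\alpha_{kl}m_km_l<8\pi\sum_{k\in J}m_k\qquad\text{for every nonempty set $J$ of species}.$$
To see this, note that $\frac12\sum\alpha_{kl}t_kt_l-\lambda\sum t_k$ is convex in each $t_k$, so its maximum over a box is attained at a vertex. This is the subcriticality condition of \cite{SW,HT}.

\medskip
\noindent $(iii)$ {\bf Identical particles.} Suppose that all row sums equal $\kappa$ and that all particles have the same drift and initial law. Then every $f_i$ solves the McKean--Vlasov equation. Theorem \ref{T-A} gives propagation of chaos in relative entropy on all regular graphs of large degree, for every $W$ in framework $\mathcal F$.

\section{Failure of the limit for non-integrable forces}\label{S-fail}

The mechanism is that of single-file diffusion \cite{Har}: a non-integrable force can stop the populations from crossing each other.

Fix $0<s<1$. Let $g(y)=|\sin\pi y|^{-s}$ and $W(x)=g(x^1)$, where $x^1$ is the first coordinate of $x$. Since $\|W(\cdot+z)-W\|_1\leq C|z|^{1-s}$, we have $W\in W^{\gamma,1}(\T^d)$ for all $\gamma<1-s$. Let $N$ be even, $b_i=0$, and $w_{ij}=1/N$ for $i\neq j$. Give the sign $+$ to half of the particles and the sign $-$ to the others. The functions
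$$f^\pm(t,x)=1\pm\tfrac12e^{-4\pi^2t}\cos2\pi x^1$$
solve the heat equation, and their average is constant, so it exerts no force. They form a smooth positive solution of \eqref{E-pde} with two fibers.

\begin{theo}[Theorem C]\label{T-C}
Start the particles independently, with the laws $f^\pm(0)$ according to their signs. Then \eqref{E-sde} has a unique global strong solution, whose law is $F^0_t$. For no $t>0$, and along no subsequence, do the empirical measures of the two populations converge in probability to $f^+(t)$ and $f^-(t)$. In particular, $\liminf_N\frac1NH(F^0_t|\bar F_t)>0$, where $\bar F_t$ is the corresponding product measure.
\end{theo}

\begin{proof}
Only the first coordinates $Y_i=X_i^1$ interact, and they are almost surely distinct at $t=0$.

\step{1}{The particles never cross.}
Here the constants may depend on $N$. After relabeling and lifting, $Y$ starts in the chamber $\{y_1<\cdots<y_N<y_1+1\}$. It solves $dY=-\nabla E(Y)\,dt+\sqrt2\,dB$, with $E(y)=\frac1N\sum_{i<j}g(y_j-y_i)$.

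Let $m$ be the smallest distance from the numbers $y_j-y_i$, $i<j$, to $\mathbb Z$. Then $\Delta E\leq Cm^{-s-2}$. For the bounded vector $\xi_i=y_i-y_1-\frac{i-1}N$, we have
$$\xi\cdot\nabla E=\frac1N\sum_{i<j}g'(y_j-y_i)\Big(y_j-y_i-\frac{j-i}N\Big)\geq cm^{-s-1}-C,$$
because the two factors have the same sign when $y_j-y_i$ is close to $0$ or to $1$. Hence
$$\Delta E-|\nabla E|^2\leq Cm^{-s-2}-cm^{-2s-2}+C\leq C.$$
The energy $E$ is nonnegative and tends to infinity at the boundary of the chamber. By It\^o's formula, $Y$ never reaches this boundary. The solution is therefore global, its law is $F^0_t$, and the cyclic order of the $Y_i$ is preserved.

\step{2}{A conserved quantity.}
Consider all blocks of $N/2$ cyclically consecutive particles. Let $S_N$ be the largest number of $+$ signs in such a block, divided by $N$. By Step 1, $S_N$ does not depend on time.

Suppose that at some time the empirical measures of the $Y_i$ in the two populations converge to $1\pm h\cos2\pi y$, with $h\geq0$. The limits have no atoms, so the convergence is uniform over arcs. The total density tends to $1$, so the blocks correspond to arcs of length $\frac12+o(1)$. Thus
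$$S_N\longrightarrow\frac12\max_{|J|=1/2}\int_J(1+h\cos2\pi y)\,dy=\frac14+\frac h{2\pi},$$
where $J$ ranges over arcs. At time $0$ this holds with $h=\frac12$. It cannot also hold with $h=\frac12e^{-4\pi^2t}$ for some $t>0$. The statement on the entropy follows from \eqref{E-lln}.
\end{proof}

For $d=1$ this potential has the Riesz singularity $|x|^{-s}$, for which the mean-field limit of identically distributed particles is known \cite{BO,BJW1}. So the total density can have the expected limit while the individual populations do not.

\appendix

\section{Regularity of the mean-field equation}\label{A-reg}

A bounded measurable function $f$ is a mild solution of \eqref{E-pde} if, for every $\omega$,
\begin{equation}\label{E-mild}
f(t)=e^{t\Delta}f_0-\int_0^t\divop e^{(t-s)\Delta}(fv)(s)\,ds,\qquad v:=b-\nabla W*\A f.
\end{equation}
System \eqref{E-species} is the case $\Omega=\{1,\ldots,N\}$.

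\begin{lem}\label{L-reg}
Let $\Omega$ be a measurable space, $\alpha$ a nonnegative kernel with $\alpha(\omega,\Omega)\leq\kappa$, and $W\in W^{1,1}(\T^d)$. Let $b$ and $f_0$ be measurable, with each $f_0(\cdot,\omega)$ a probability density. Assume that $\|b(\cdot,\omega)\|_{C^2}$, $\|f_0(\cdot,\omega)\|_{C^2}$ and $1/f_0$ are bounded by $L$.
\begin{enumerate}[label=(\roman*)]
\item Bounded mild solutions are unique. There is one with $|f|\leq2L$ up to a time that depends only on $d,L,\kappa,\|\nabla W\|_1$.
\item If $|f|\leq M$ on $[0,T]$, then each fiber of $f$ is a classical solution and a probability density. The functions $1/f$ and $\partial_tf$, and the $C^2$ norms in $x$ of $f$ and $v$, are bounded in terms of $M$, $T$ and the same parameters.
\item If $\Delta W\leq C_0$ in the sense of distributions, the solution is global and $f\leq Le^{(dL+\kappa C_0)t}$.
\end{enumerate}
\end{lem}

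\begin{proof}
Write $[f]_n=\sup_\omega\|f(\cdot,\omega)\|_{C^n}$. For $n=0,1,2$ we have $[v]_n\leq L+\kappa\|\nabla W\|_1[f]_n$. Also $\|\nabla e^{t\Delta}h\|_\infty\leq Ct^{-1/2}\|h\|_\infty$. So the right-hand side of \eqref{E-mild} is a contraction on a ball of $[\cdot]_n$, for a time that depends on $f_0$ only through $[f_0]_n$. The case $n=0$ gives (i).

The local solution given by $n=2$ satisfies
$$[f(t)]_n\leq L+C\int_0^t(t-s)^{-1/2}[(fv)(s)]_n\,ds.$$
For $n=1,2$, once $[f]_{n-1}$ is bounded, we have $[fv]_n\leq C(1+[f]_n)$. The singular Gr\"onwall lemma bounds $[f]_1$ and then $[f]_2$. So the $C^2$ solution persists for as long as $f$ is bounded. It conserves mass and solves
$$\partial_tf+v\cdot\nabla f-\Delta f=-(\divop v)f$$
classically. This bounds $\partial_tf$, and the maximum principle bounds $f$ from below, which proves (ii).

In case (iii), $\A f$ is nonnegative with mass at most $\kappa$. Hence $\divop v\geq-dL-\kappa C_0$, and the maximum principle gives the upper bound.
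\end{proof}

\begin{thebibliography}{99}

\bibitem{BCJ} I. Ben Porat, J. A. Carrillo and P.-E. Jabin, \emph{Singular flows with time-varying weights}, arXiv:2503.02276.

\bibitem{BO} R. J. Berman and M. \"Onnheim, \emph{Propagation of chaos for a class of first order models with singular mean field interactions}, SIAM J. Math. Anal. \textbf{51} (2019), 159--196.

\bibitem{BDJ} D. Bresch, M. Duerinckx and P.-E. Jabin, \emph{A duality method for mean-field limits with singular interactions}, arXiv:2402.04695.

\bibitem{BJW1} D. Bresch, P.-E. Jabin and Z. Wang, \emph{Modulated free energy and mean field limit}, S\'eminaire Laurent Schwartz, EDP et applications (2019--2020), Expos\'e II.

\bibitem{BJW2} D. Bresch, P.-E. Jabin and Z. Wang, \emph{Mean field limit and quantitative estimates with singular attractive kernels}, Duke Math. J. \textbf{172} (2023), 2591--2641.

\bibitem{CM} H. Chiba and G. S. Medvedev, \emph{The mean field analysis of the Kuramoto model on graphs I}, Discrete Contin. Dyn. Syst. \textbf{39} (2019), 131--155.

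\bibitem{DJ} M. Duerinckx and P.-E. Jabin, \emph{A duality method for mean-field limits with singular interactions: the 2D Vlasov--Poisson equation and fluctuations}, arXiv:2608.04104.

\bibitem{Hak} S. L. Hakimi, \emph{On the degrees of the vertices of a directed graph}, J. Franklin Inst. \textbf{279} (1965), 290--308.

\bibitem{HRZ} Z. Hao, M. R\"ockner and X. Zhang, \emph{Strong convergence of propagation of chaos for McKean--Vlasov SDEs with singular interactions}, SIAM J. Math. Anal. \textbf{56} (2024).

\bibitem{Har} T. E. Harris, \emph{Diffusion with ``collisions'' between particles}, J. Appl. Probab. \textbf{2} (1965), 323--338.

\bibitem{HT} S. He and E. Tadmor, \emph{Multi-species Patlak--Keller--Segel system}, Indiana Univ. Math. J. \textbf{70} (2021), 1577--1624.

\bibitem{JPS} P.-E. Jabin, D. Poyato and J. Soler, \emph{Mean-field limit of non-exchangeable systems}, Comm. Pure Appl. Math. \textbf{78} (2025), 651--741.

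\bibitem{JW} P.-E. Jabin and Z. Wang, \emph{Quantitative estimates of propagation of chaos for stochastic systems with $W^{-1,\infty}$ kernels}, Invent. Math. \textbf{214} (2018), 523--591.

\bibitem{LYZ} D. Lacker, L. C. Yeung and F. Zhou, \emph{Quantitative propagation of chaos for non-exchangeable diffusions via first-passage percolation}, arXiv:2409.08882.

\bibitem{LLN} T. S. Lim, Y. Lu and J. Nolen, \emph{Quantitative propagation of chaos in a bimolecular chemical reaction-diffusion model}, SIAM J. Math. Anal. \textbf{52} (2020), 2098--2133.

\bibitem{M} K. Marton, \emph{Bounding $\bar d$-distance by informational divergence: a method to prove measure concentration}, Ann. Probab. \textbf{24} (1996), 857--866.

\bibitem{NS} Q. H. Nguyen and S. Serfaty, \emph{Singular mean-field limits via a multiscale mollification metric}, arXiv:2607.10686.

\bibitem{PP} J. Peszek and D. Poyato, \emph{Heterogeneous gradient flows in the topology of fibered optimal transport}, Calc. Var. Partial Differential Equations \textbf{62} (2023), Paper No. 258.

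\bibitem{RS} M. Rosenzweig and S. Serfaty, \emph{Modulated logarithmic Sobolev inequalities and generation of chaos}, arXiv:2307.07587.

\bibitem{S} S. Serfaty, \emph{Mean field limit for Coulomb-type flows}, with an appendix with M. Duerinckx, Duke Math. J. \textbf{169} (2020), 2887--2935.

\bibitem{SW} I. Shafrir and G. Wolansky, \emph{Moser--Trudinger and logarithmic HLS inequalities for systems}, J. Eur. Math. Soc. \textbf{7} (2005), 413--448.

\bibitem{WZZ} Z. Wang, X. Zhao and R. Zhu, \emph{Mean-field limit of non-exchangeable interacting diffusions with singular kernels}, arXiv:2209.14002.

\end{thebibliography}

\end{document}
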